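\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\widetilde{\mathcal F}}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Gh}{\widehat G}
\newcommand{\ph}{\varphi}
\newcommand{\ogd}{$(\Omega,G)$-decomposition}
\newcommand{\rk}{{\rm rank}}
\newcommand{\seprk}{{\rm sep\mbox{-}rank}}
\newcommand{\purirk}{{\rm puri\mbox{-}rank}}
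\newcommand{\nnrk}{{\rm nn\mbox{-}rank}}
\newcommand{\demo}{\leavevmode\unskip\nobreak\hfill\quad$\triangle$}

\begin{document}

\title[Exact conditions for invariant tensor decompositions]{Exact conditions for invariant tensor decompositions on simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tensors have an invariant decomposition on a connected weighted simplicial complex $\Omega$ with an action of a finite group $G$. They are exactly the tensors fixed by all symmetries of $\Omega$ that agree with some element of $G$ around each vertex. Positivity of the local vectors can always be retained if and only if no map of this kind folds $\Omega$ into itself. The sufficient conditions of De las Cuevas, Hoogsteder Riera and Netzer are thereby replaced by necessary and sufficient ones. For every action we bound the invariant rank, when finite, by an explicit multiple of the non-invariant rank, and likewise for the purification rank. To make all invariant tensors decomposable, it suffices to multiply the weights of $\Omega$ by the number of vertices, rather than by the order of $G$, and this is best possible. Finally, we show that translational invariance on a circle with $n$ sites can raise the nonnegative rank by a factor of $n/10$, so the known upper bound $n$ has the right order.
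\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tensor with a symmetry is best described by a formula from which the symmetry can be read off. Symmetric tensors are written as sums of powers,
$$v=\sum_{\alpha=1}^r v_\alpha\otimes\cdots\otimes v_\alpha ,$$
and translationally invariant states of a spin chain as matrix product states with the same tensor at each site \cite{Pe07},
$$v=\sum_{\alpha_0,\ldots,\alpha_n=1}^r v_{\alpha_0,\alpha_1}\otimes v_{\alpha_1,\alpha_2}\otimes\cdots\otimes v_{\alpha_n,\alpha_0}.$$
If the local vectors are nonnegative or positive semidefinite, such a formula certifies positivity as well.

De las Cuevas, Hoogsteder Riera and Netzer \cite{DHN} introduced a common generalisation, the \ogd. Its tensor factors sit on the vertices $0,\ldots,n$ of a weighted simplicial complex $\Omega$, its summation indices sit on the facets, and its local tensors are compatible with the action of a group $G$. They asked under which conditions on $\Omega$ and $G$ all invariant tensors can be decomposed in this way. Their main theorem \cite[Theorem 13]{DHN} states that this is possible if $\Omega$ is connected and $G$ acts \emph{freely} on the facets. In that case the local vectors can be taken to be nonnegative multiples of those in any given expression of the tensor as a sum of elementary tensors. Existence, without control of the local vectors, also holds for \emph{blending} actions \cite[Theorem 17]{DHN}. The later version of the theory for polynomials \cite{DKN} rests on the same two hypotheses, and we know of no more general ones. Many natural actions satisfy neither, for example that of the full symmetry group of a square lattice. This leads to the following questions:
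\emph{Which tensors have an \ogd? When can positivity be retained? How much does the rank grow?}

Our main result answers the first two questions for every action (Theorem~\ref{thm:main}). Call a map from $\Omega$ to itself \emph{local} if around each vertex it agrees with an element of $G$, which may depend on the vertex. The bijective local maps form a group $\Gh$, and we call the others \emph{foldings}. We prove that a tensor has an \ogd{} if and only if it is $\Gh$-invariant. The statement about nonnegative multiples holds for all these tensors if and only if there is no folding. In particular, the conclusion of \cite[Theorem 13]{DHN} holds precisely when every local map acts on the vertices as an element of $G$ (Corollary~\ref{cor:all}). We deduce the corresponding criteria for separable decompositions and purifications.

The proof also bounds the invariant rank by an explicit constant times the non-invariant rank. Such bounds were known for free and for strongly blending actions \cite[Propositions 31 and 33]{DHN}. Ours holds for all actions, and it extends to the purification rank, which answers a question in \cite[Remark 34]{DHN}.

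We then study optimality. In \cite{DHN} an arbitrary action is handled by multiplying the weights of the facets by $|G|$, which can be as large as $(n+1)!$. We show that the factor $n+1$ always suffices and is sometimes needed. We also show that, in the absence of foldings, our rank bound cannot be improved in general by more than a factor of ${\rm e}=2.718\ldots$

Finally, we consider the basic free action, the rotation of a circle with $n$ sites. Here invariance costs at most a factor $n$, by a construction that goes back to \cite[Theorem 3]{Pe07}. The earlier lower bounds known to us come from the $W$ state and have order at most $\sqrt n$ \cite{Pe07,MS19,De19}. We prove that the true order is $n$ for the nonnegative and the separable rank (Theorem~\ref{thm:circle}). For the unconstrained rank on the circle we do not settle this question.

Section~\ref{sec:wsc} introduces local maps, and Section~\ref{sec:inv} contains the existence results and the rank bounds. Section~\ref{sec:opt} is about optimality, and Section~\ref{sec:nn} about nonnegative tensors. Open problems are collected in Section~\ref{sec:outlook}.

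\section{Weighted simplicial complexes and local maps}\label{sec:wsc}

This section is purely combinatorial. We recall the setting of \cite{DHN} in Section~\ref{ssec:wsc}, and define local maps in Section~\ref{ssec:local}. Throughout, $[n]=\{0,\ldots,n\}$ with $n\geq1$.

\subsection{Weighted simplicial complexes and group actions}\label{ssec:wsc}

\begin{definition}
(i) A \emph{weighted simplicial complex (wsc)} on $[n]$ assigns a weight $\Omega(S)\in\N$ to every $S\subseteq[n]$, so that singletons have nonzero weight and $\Omega(S)$ divides $\Omega(S')$ for $S\subseteq S'$. Its \emph{facets} are the maximal sets of nonzero weight. The set $\F$ contains as many copies of each facet as its weight indicates. We call the elements $F\in\F$ facets as well, and expressions such as $i\in F$ and $|F|$ refer to the underlying set of vertices. We put $\F_i=\{F\in\F\mid i\in F\}$. The wsc is \emph{connected} if any two vertices are joined by a chain of intersecting facets.

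(ii) An \emph{action} of a group $G$ on $\Omega$ consists of a weight-preserving action on $[n]$ and an action on $\F$, such that $i\in F$ if and only if $gi\in gF$.

(iii) The action is \emph{free} if all stabilisers $G_F$ with $F\in\F$ are trivial. It is \emph{blending} if $G$ induces every permutation of $[n]$ that maps each $G$-orbit to itself.
\demo\end{definition}

\emph{From now on $\Omega$ is connected and $G$ is a finite group acting on it.} For a map $\beta$ defined on $\F_i$, the map ${}^g\beta$ on $\F_{gi}$ is given by ${}^g\beta(F)=\beta(g^{-1}F)$. The restriction of a map $\alpha$ on $\F$ to $\F_i$ is written $\alpha_{|i}$.

\subsection{Local maps}\label{ssec:local}

\begin{definition}\label{def:local}
A \emph{local map} $\ph$ is a pair of maps $[n]\to[n]$ and $\F\to\F$ with the following property. For every $i\in[n]$ there is some $g_i\in G$ such that
$$\ph(i)=g_ii\qquad\mbox{and}\qquad \ph(F)=g_iF\ \mbox{ for all }F\in\F_i .$$
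It is a \emph{local symmetry} if it is bijective on $[n]$, and a \emph{folding} otherwise.
\demo\end{definition}

Every element of $G$ defines a local symmetry, and compositions of local maps are local. A local map preserves all $G$-orbits. It sends $\F_i$ bijectively onto $\F_{\ph(i)}$, and it sends the vertices of $F$ to vertices of $\ph(F)$. The next observation says that a folding can be detected inside a single facet.

\begin{lemma}\label{lem:cover}
A local map that is injective on the vertices of each facet is bijective on $[n]$ and on $\F$. In particular, the local symmetries form a group.
\end{lemma}
\begin{proof}
Since $|\ph(F)|=|F|$, the vertices of $F$ are mapped onto those of $\ph(F)$. So the image of $\ph$ contains with each facet all its vertices, and with each vertex all facets containing it. By connectedness $\ph$ is surjective on the finite sets $[n]$ and $\F$. The local symmetries are therefore permutations, and they are closed under composition.
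\end{proof}

\begin{definition}
(i) The group $\Gh$ of local symmetries is the \emph{local closure} of $G$. The action is \emph{closed} if $G$ and $\Gh$ induce the same permutations of $[n]$. It is \emph{fold-free} if there is no folding.

(ii) Let $o(F)$ be the number of orbits of $G_F$ on the vertices of $F$, and let $GF\subseteq\F$ be the orbit of $F$. We set
$$C(\Omega,G)=\begin{cases}\max_{F\in\F}\,|GF| &\mbox{if the action is fold-free,}\\[2pt] \max_{F\in\F}\,|GF|\cdot 2^{|F|-o(F)}&\mbox{otherwise.}\end{cases}$$
\end{definition}

\begin{remark}
Both notions have relatives in other areas. Closures defined by local agreement are used for groups acting on trees \cite{BEW}, and being fold-free is the analogue of being a core in the theory of graph homomorphisms \cite{HN}.
\demo\end{remark}

\begin{proposition}\label{prop:crit}
(i) A free action is closed and fold-free, and $C(\Omega,G)=|G|$.

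(ii) A blending action is closed. So is the action of the full automorphism group of a simplicial complex with weights $0$ and $1$.

(iii) If each $G_F$ fixes all vertices of $F$, the action is fold-free.

(iv) If all facets have two vertices and some orbit of vertices has odd size, the action is fold-free.
\end{proposition}
\begin{proof}
Let $\ph$ and $g_0,\ldots,g_n$ be as in Definition~\ref{def:local}. For $i,j\in F$ we have $g_j^{-1}g_i\in G_F$. In (i) this gives $g_i=g_j$, so all $g_i$ coincide by connectedness. In (iii) it shows that $\ph(i)=\ph(j)$ implies $i=j$, and Lemma~\ref{lem:cover} applies. Statement (ii) holds because local symmetries preserve orbits and incidences.

For (iv), let $P_a=\ph^{-1}(a)$ for $a\in[n]$, and let $F'$ be a facet with vertices $a,b$. Each vertex in $P_a\cup P_b$ lies in exactly one facet that is mapped to $F'$, and both vertices of such a facet lie in $P_a\cup P_b$. Hence $|P_a|+|P_b|$ is even, and by connectedness all $|P_a|$ have the same parity. For an orbit $O$ of odd size we have $\sum_{a\in O}|P_a|=|O|$. So all $|P_a|$ are odd, and $\ph$ is surjective.
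\end{proof}

\begin{example}\label{ex:maps}
(i) The simplex $\Sigma_n$ has the single facet $[n]$, and every map of $[n]$ that preserves the orbits is local. So an action is closed if and only if it is blending, and fold-free if and only if it fixes all vertices. For a transitive action $C(\Sigma_n,G)=2^n$.

(ii) The circle $\Theta_n$, $n\geq3$, has the vertices $\Z_n$ and the facets $\{i,i+1\}$. The cyclic group $C_n$ acts freely. The action of the dihedral group is not free, but it is closed, and it is fold-free for odd $n$. For even $n$ there is a folding: send all vertices to $0$, and the edges alternately to the two edges at $0$.

(iii) Let $\Omega$ be the $L\times L$ square lattice with periodic boundary conditions, $L\geq5$. Let $G$ be its automorphism group, which is generated by translations, rotations and reflections. The action is neither free nor blending, but it is closed. For odd $L$ it is fold-free. For even $L$, the folding from (ii) can be applied in both directions.

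(iv) Take an edge and attach two leaves to each of its ends. Let $G=C_2$ swap both pairs of leaves simultaneously. This action is fold-free but not closed, since swapping only one pair is a local symmetry.
\demo\end{example}

Both properties can be enforced by raising the weights. For a finite nonempty set $Y$ with an action of $G$, let $\Omega^Y$ be obtained by multiplying the weight of each facet by $|Y|$. We identify its facets with $\F\times Y$, on which $G$ acts diagonally. The case $Y=G$ is the construction of \cite[Proposition 7]{DHN}.

\begin{proposition}\label{prop:weights}
Assume that every element of $G$ acting trivially on $Y$ also acts trivially on $[n]$. Then the action on $\Omega^Y$ is closed and fold-free. This applies to $Y=[n]$, where the weights are multiplied by $n+1$.
\end{proposition}
\begin{proof}
Let $\ph$ be a local map of $\Omega^Y$. For $i,j\in F$ and $y\in Y$ we have $g_i(F,y)=g_j(F,y)$. So $g_i$ and $g_j$ agree on $Y$, and hence on $[n]$. By connectedness, $\ph(i)=g_0i$ for all $i$.
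\end{proof}

\section{Existence of invariant decompositions}\label{sec:inv}

We prove the main result in Section~\ref{ssec:main}, and apply it to separable decompositions in Section~\ref{ssec:sep} and to purifications in Section~\ref{ssec:puri}.

Let $\V_0,\ldots,\V_n$ be complex vector spaces of any dimension, with $\V_{gi}=\V_i$ for all $g\in G$, and let $\V=\V_0\otimes\cdots\otimes\V_n$ be their algebraic tensor product. A local symmetry $\ph$ defines a linear map $w\mapsto w^\ph$ on $\V$ by
$$\big(w^{[0]}\otimes\cdots\otimes w^{[n]}\big)^\ph=w^{[\ph(0)]}\otimes\cdots\otimes w^{[\ph(n)]}.$$
Invariance under $G$ or $\Gh$ refers to these maps.

\subsection{The invariant decomposition}\label{ssec:main}

\begin{definition}[\cite{DHN}]\label{def:ogd}
An \emph{\ogd} of $v\in\V$ over a finite index set $\I$ is given by \emph{local vectors} $v^{[i]}_\beta\in\V_i$, for $i\in[n]$ and $\beta\in\I^{\F_i}$, such that
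\begin{itemize}
\item[(a)] $v=\sum_{\alpha\in\I^{\F}}v^{[0]}_{\alpha_{|0}}\otimes\cdots\otimes v^{[n]}_{\alpha_{|n}}$,
\item[(b)] $v^{[i]}_\beta=v^{[gi]}_{{}^g\beta}$ for all $i$, $\beta$ and $g\in G$.
\end{itemize}
The least possible $|\I|$ is $\rk_{(\Omega,G)}(v)$. If only (a) is required, we speak of an \emph{$\Omega$-decomposition} and write $\rk_\Omega(v)$.
\demo\end{definition}

Every expression $v=\sum_{j\in\I}w_j^{[0]}\otimes\cdots\otimes w_j^{[n]}$ yields an $\Omega$-decomposition \cite[Theorem 11]{DHN}. Since $\Omega$ is connected, it suffices to put
\begin{equation}\label{eq:const}
w^{[i]}_\beta=w^{[i]}_j\ \mbox{ if $\beta$ is constant with value $j$,}\qquad w^{[i]}_\beta=0\ \mbox{ otherwise.}
\end{equation}

All obstructions to invariant decompositions will come from the following lemma.

\begin{lemma}\label{lem:pull}
Assume that the vectors $v^{[i]}_\beta$ satisfy (b). For every local map $\ph$, every $\alpha\in\I^{\F}$ and every $i\in[n]$ we have
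$$v^{[i]}_{(\alpha\circ\ph)_{|i}}=v^{[\ph(i)]}_{\alpha_{|\ph(i)}}.$$
\end{lemma}
\begin{proof}
For $F\in\F_{\ph(i)}$ we have $\ph(g_i^{-1}F)=F$. Thus ${}^{g_i}\big((\alpha\circ\ph)_{|i}\big)=\alpha_{|\ph(i)}$, and we apply (b) with $g=g_i$.
\end{proof}

In the other direction, we decompose the average
$$Sw=\frac1{|\Gh|}\sum_{\ph\in\Gh}w^\ph$$
of an arbitrary tensor $w$. The idea is that each index also names a facet whose role it is to play. Consistent choices of roles are exactly the local maps. Attaching such labels is the method of \cite{Pe07,DHN} for free actions. To remove the foldings we use the signs from the polarisation formula \cite{Fi94}. Polarisation is applied to all vertices at once in \cite[Theorem 17]{DHN}, but by Lemma~\ref{lem:cover} we can apply it to each facet separately.

\begin{proposition}\label{prop:symm}
Every $\Omega$-decomposition of $w\in\V$ over $\I$ gives rise to an \ogd{} of $Sw$ over an index set of size $C(\Omega,G)\,|\I|$. If the action is fold-free, the new local vectors are nonnegative multiples of the given ones.
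\end{proposition}
\begin{proof}
Denote the given local vectors by $w^{[i]}_a$, for $a\in\I^{\F_i}$.

\emph{Step 1: Signs.} For each facet $F'$, mark one vertex in each orbit of $G_{F'}$ on $F'$. Let $T_{F'}$ be the set of maps $t$ from the vertices of $F'$ to $\{\pm1\}$ that equal $1$ on the marked vertices, so that $|T_{F'}|=2^{|F'|-o(F')}$. Choose complex numbers $\zeta(F',t)$ with
$$\zeta(F',t)^{|F'|}=\frac1{|T_{F'}|}\prod_{j\in F'}t(j).$$
We claim that for a local map $\ph$, a facet $F$ and $F'=\ph(F)$,
\begin{equation}\label{eq:signs}
c_F(\ph):=\sum_{t\in T_{F'}}\prod_{i\in F}\zeta(F',t)\,t(\ph(i))=\begin{cases}1&\mbox{if $\ph$ is injective on $F$,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
For $j\in F'$ let $n_j$ be the number of $i\in F$ with $\ph(i)=j$. Then $c_F(\ph)$ is the mean of $\prod_j t(j)^{1+n_j}$ over $T_{F'}$. So it equals $1$ if $n_j$ is odd for all unmarked $j$, and $0$ otherwise. Fix $g\in G$ with $gF=F'$. For $i\in F$ we have $g_ig^{-1}\in G_{F'}$, so $\ph(i)$ and $gi$ lie in the same orbit of $G_{F'}$. Hence $\sum_{j\in O}n_j=|O|$ for each such orbit $O$. If $n_j$ is odd for the $|O|-1$ unmarked vertices of $O$, it is thus odd for the marked one too, and then $n_j=1$ for all $j\in O$. This proves \eqref{eq:signs}.

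If the action is fold-free, we use \emph{trivial signs} instead: $T_{F'}$ contains only the constant map $1$, and $\zeta=1$. Then \eqref{eq:signs} still holds, because all local maps are injective.

\emph{Step 2: Local vectors.} The index on the facet $F$ will range over
$$\J_F=\{(a,F',t)\mid a\in\I,\ F'\in GF,\ t\in T_{F'}\}.$$
This set depends only on the orbit of $F$, and it has at most $C(\Omega,G)|\I|$ elements. We embed all $\J_F$ into one set $\J$ of that size, using the same embedding along each orbit. For $\beta\in\J^{\F_i}$ put $v^{[i]}_\beta=0$ if $\beta(F)\notin\J_F$ for some $F$. Otherwise write $\beta(F)=(a(F),\psi(F),t_F)$ and put
\begin{equation}\label{eq:local}
v^{[i]}_\beta=\sum_{\substack{g\in G\\ gF=\psi(F)\ \forall F\in\F_i}}\Big(\prod_{F\in\F_i}\zeta(\psi(F),t_F)\,t_F(gi)\Big)\,w^{[gi]}_{{}^ga}.
\end{equation}
For $h\in G$ we have ${}^h\beta(hF)=\beta(F)$. Thus the term of $g'$ in $v^{[hi]}_{{}^h\beta}$ equals the term of $g=g'h$ in $v^{[i]}_\beta$, and condition (b) holds.

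\emph{Step 3: Summation.} Insert \eqref{eq:local} into the sum in (a) and expand. We obtain a sum over $a\in\I^{\F}$, over the signs $t_F$, and over all tuples $(\psi,g_0,\ldots,g_n)$ with $g_iF=\psi(F)$ for $F\in\F_i$. Such a tuple defines a local map $\ph$, by $\ph(i)=g_ii$ and $\ph(F)=\psi(F)$. The corresponding terms depend only on $\ph$. Every local map arises from exactly $\kappa=\prod_i|K_i|$ tuples, where $K_i\subseteq G$ is the pointwise stabiliser of $\{i\}\cup\F_i$. Summing over the signs gives
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\J^{\F}}\bigotimes_{i=0}^n v^{[i]}_{\alpha_{|i}}=\kappa\sum_{\ph\ \mathrm{local}}\Big(\prod_{F\in\F}c_F(\ph)\Big)\sum_{a\in\I^{\F}}\bigotimes_{i=0}^n w^{[\ph(i)]}_{{}^{g_i}(a_{|i})}.
\end{equation}
By \eqref{eq:signs} and Lemma~\ref{lem:cover}, the product of the $c_F(\ph)$ is $1$ for $\ph\in\Gh$ and $0$ for foldings. For $\ph\in\Gh$ we have ${}^{g_i}(a_{|i})=(a\circ\ph^{-1})_{|\ph(i)}$, and $a\circ\ph^{-1}$ runs through $\I^{\F}$. So the last sum in \eqref{eq:sum} is $w^\ph$, and the total is $\kappa|\Gh|\,Sw$. It remains to multiply all local vectors by $(\kappa|\Gh|)^{-1/(n+1)}$.

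\emph{Step 4: The fold-free case.} Let $g,g'$ both occur in \eqref{eq:local}. Then $k=g^{-1}g'$ fixes every facet in $\F_i$. The map that sends $i$ to $ki$, and fixes all other vertices and all facets, is therefore local. It is not a folding, so $ki=i$. Hence all terms in \eqref{eq:local} are equal, and $v^{[i]}_\beta$ is a nonnegative multiple of one of the given vectors.
\end{proof}

The test case for positivity is the $W$ state
$$W=\sum_{j=0}^n e_0^{\otimes j}\otimes e_1\otimes e_0^{\otimes (n-j)}\in(\C^2)^{\otimes(n+1)},$$
which is invariant under all permutations of the factors.

\begin{theorem}[Main result]\label{thm:main}
Let the finite group $G$ act on the connected wsc $\Omega$.

(i) A tensor $v\in\V$ has an \ogd{} if and only if it is $\Gh$-invariant. In this case
$$\rk_{(\Omega,G)}(v)\leq C(\Omega,G)\cdot\rk_\Omega(v).$$

(ii) Let the action be fold-free, and let $v=\sum_jw_j^{[0]}\otimes\cdots\otimes w_j^{[n]}$ be $\Gh$-invariant. Then $v$ has an \ogd{} whose local vectors are nonnegative multiples of the $w_j^{[i]}$.

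(iii) If there is a folding, the conclusion of (ii) fails for $v=W$. In fact, $W$ has no \ogd{} with entrywise nonnegative local vectors.
\end{theorem}
\begin{proof}
Let $v$ have an \ogd, and let $\ph\in\Gh$. By Lemma~\ref{lem:pull},
$$v^\ph=\sum_{\alpha\in\I^{\F}}\bigotimes_i v^{[\ph(i)]}_{\alpha_{|\ph(i)}}=\sum_{\alpha\in\I^{\F}}\bigotimes_i v^{[i]}_{(\alpha\circ\ph)_{|i}}=v,$$
since $\ph$ permutes $\F$. Conversely, if $v$ is $\Gh$-invariant then $Sv=v$. So the rest of (i) follows from Proposition~\ref{prop:symm}, and (ii) follows by applying it to \eqref{eq:const}.

For (iii), suppose that $W$ has a decomposition with nonnegative local vectors, and let $\ph$ be a folding. Choose $j\notin\ph([n])$, and let $x\colon[n]\to\{0,1\}$ be the indicator function of $j$. The entry of $W$ at $x$ is positive. So there is some $\alpha$ such that, for every $i$, the vector $v^{[i]}_{\alpha_{|i}}$ has a positive entry at $x(i)$. By Lemma~\ref{lem:pull}, the term with index $\alpha\circ\ph$ has a positive entry at $x\circ\ph=(0,\ldots,0)$. There is no cancellation, and the entry of $W$ at this position is $0$, a contradiction.
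\end{proof}

\begin{corollary}\label{cor:all}
(i) Let $\V_i=\C^d$ for all $i$. All $G$-invariant tensors have an \ogd{} if and only if $G$ and $\Gh$ have the same orbits on $\{1,\ldots,d\}^{[n]}$.

(ii) All $G$-invariant tensors, for all local spaces, have an \ogd{} if and only if the action is closed.

(iii) They all have one using only nonnegative multiples of the vectors from any given sum of elementary tensors if and only if the action is closed and fold-free. This can always be achieved by multiplying the weights of the facets by $n+1$.
\end{corollary}
\begin{proof}
The invariants of either group are spanned by the sums over its orbits of basis tensors, which gives (i). For $d=n+1$, the orbit of a bijection $[n]\to\{1,\ldots,d\}$ determines the induced permutation group on $[n]$. This gives the necessity in (ii). The remaining claims follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:weights}.
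\end{proof}

\begin{example}
(i) By Proposition~\ref{prop:crit}, the results above contain Theorems 13 and 17 of \cite{DHN}, and the factor $|G|$ for free actions.

(ii) Every tensor that is invariant under all automorphisms of a connected simplicial complex has an invariant decomposition on that complex, with no change of weights. For the circle this is the reflection symmetric form mentioned in \cite{Pe07}. For the lattice in Example~\ref{ex:maps}~(iii) it is a tensor network built from a single tensor, which is invariant under the eight symmetries of the square acting on its four indices. The rank grows by a factor of at most $2L^2$ for odd $L$, and $4L^2$ for even $L$. Nonnegativity can always be retained if and only if $L$ is odd.

(iii) In Example~\ref{ex:maps}~(iv), a tensor has a decomposition if and only if it is invariant under each of the two swaps separately.
\demo\end{example}

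\subsection{The invariant separable decomposition}\label{ssec:sep}

Let $\V_i=\mathcal B(\Hi_i)$ be the bounded operators on a Hilbert space $\Hi_i$. An element of $\V$ is \emph{separable} if it is a sum of elementary tensors with positive semidefinite (psd) factors. A decomposition is \emph{separable} if its local vectors are psd, and the resulting ranks are denoted by $\seprk$.

A tensor $M=\sum_x M_x\,e_{x(0)}\otimes\cdots\otimes e_{x(n)}$ with nonnegative entries defines a separable diagonal operator $\sigma_M$, in which each $e_k$ is replaced by $e_ke_k^*$. Passing between vectors and diagonals of matrices shows that the separable ranks of $\sigma_M$ equal the \emph{nonnegative ranks} of $M$. These are defined by requiring nonnegative local vectors, and are denoted by $\nnrk$ \cite[Theorem 43]{DHN}.

\begin{theorem}\label{thm:sep}
If the action is fold-free, every separable $\Gh$-invariant $\sigma\in\V$ satisfies
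$$\seprk_{(\Omega,G)}(\sigma)\leq C(\Omega,G)\cdot\seprk_\Omega(\sigma)<\infty.$$
If it is not, the fully symmetric separable operator $\sigma_W$ has no separable \ogd.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{eq:const} and Proposition~\ref{prop:symm}, and the second from Theorem~\ref{thm:main}~(iii).
\end{proof}

\subsection{The invariant purification form}\label{ssec:puri}

We keep $\V_i=\mathcal B(\Hi_i)$. A \emph{purification} of $\sigma\in\V$ is an element $\xi\in\bigotimes_i\mathcal B(\Hi_i,\Hi_i')$ with $\xi^*\xi=\sigma$, where the $\Hi_i'$ are arbitrary Hilbert spaces. The least $\Omega$-rank of a purification is $\purirk_\Omega(\sigma)$. Similarly, $\purirk_{(\Omega,G)}(\sigma)$ is the least $(\Omega,G)$-rank of a purification whose spaces $\Hi'_i$ coincide along orbits. Foldings turn out to be no obstruction here.

\begin{theorem}\label{thm:puri}
We have $\purirk_{(\Omega,G)}(\sigma)<\infty$ if and only if $\sigma$ is $\Gh$-invariant and has a purification. In this case
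$$\purirk_{(\Omega,G)}(\sigma)\leq C(\Omega,G)\cdot\purirk_\Omega(\sigma).$$
If all $\Hi_i$ are finite-dimensional, the condition means that $\sigma$ is psd and $\Gh$-invariant.
\end{theorem}
\begin{proof}
If a purification $\xi$ has an \ogd, it is $\Gh$-invariant by Theorem~\ref{thm:main}, and then so is $\xi^*\xi$.

Conversely, let $\sigma$ be $\Gh$-invariant, and let $\xi$ be a purification of least $\Omega$-rank. The spaces $\Hi_i''=\bigoplus_{j\in Gi}\Hi_j'$ coincide along orbits. Regard $\xi$ as an element of $\bigotimes_i\mathcal B(\Hi_i,\Hi_i'')$, through the inclusions $\Hi_i'\subseteq\Hi_i''$. For $\ph\in\Gh$, the range of $\xi^\ph$ lies in $\bigotimes_i\Hi'_{\ph(i)}$. Hence $(\xi^\ph)^*\xi^\psi=0$ unless $\ph$ and $\psi$ agree on $[n]$, in which case it equals $\sigma^\ph=\sigma$. Thus $(S\xi)^*S\xi$ is a positive multiple of $\sigma$, and the bound follows from Proposition~\ref{prop:symm} after rescaling. In finite dimensions every psd $\sigma$ has the purification $\sqrt\sigma$.
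\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

We now examine the two quantities that appeared above, the factor $n+1$ for the weights (Section~\ref{ssec:optw}) and the constant $C(\Omega,G)$ for the ranks (Section~\ref{ssec:optr}).

\subsection{Raising the weights}\label{ssec:optw}

\begin{proposition}
Let $n\geq2$, and let the alternating group $G=A_{n+1}$ act naturally on the vertices of the simplex $\Sigma_n$. If the facet is given weight $k\leq n$, then no action of $G$ on its $k$ copies yields a closed action. So the factor $n+1$ in Corollary~\ref{cor:all} is best possible, even for the existence of unconstrained decompositions.
\end{proposition}
\begin{proof}
Since $|G|=(n+1)!/2>k!$, the kernel $K$ of the action on the copies is nontrivial. A nontrivial normal subgroup of a primitive permutation group is transitive, so $K$ is transitive on $[n]$. Therefore every permutation of $[n]$, odd or even, together with the identity on $\F$, is a local symmetry.
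\end{proof}

\subsection{The growth of the rank}\label{ssec:optr}

\begin{proposition}\label{prop:bip}
For $m\geq2$ let $\Omega$ be the complete bipartite graph $K_{2,m}$, and let $G=S_m$ permute the class of size $m$. This action is fold-free, $C(\Omega,G)=m$, and there is a $\Gh$-invariant tensor $v\neq0$ with
$$\rk_{(\Omega,G)}(v)\geq \frac m{\rm e}\cdot\rk_\Omega(v).$$
The same holds for the nonnegative rank, and hence for the separable rank.
\end{proposition}
\begin{proof}
The action is fold-free by Proposition~\ref{prop:crit}~(iii), and it has two orbits of facets, each of size $m$. Let $0,1$ be the two fixed vertices. We put $\V_0=\V_1=\C^{r^m}$, let all other local spaces be $\C$, and consider the $\Gh$-invariant tensor
$$v=\sum_{x\in\{1,\ldots,r\}^m}e_x\otimes e_x\otimes1\otimes\cdots\otimes1.$$
It has a nonnegative $\Omega$-decomposition over $\{1,\ldots,r\}$, with the local vectors $e_\beta$ at $0$ and $1$, and Kronecker deltas at the other vertices.

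Now take any \ogd{} of $v$, over a set of size $D$. By (b), a local vector at $0$ depends only on the multiset of its $m$ indices. These vectors must span $\V_0$, so
$$r^m\leq\binom{D+m-1}m\leq\frac{(D+m-1)^m}{m!}.$$
Thus $D\geq(m!)^{1/m}r-m+1$. Since $(m!)^{1/m}>m/{\rm e}$, this exceeds $mr/{\rm e}$ for large $r$.
\end{proof}

\begin{remark}
The exponential factor for actions with foldings cannot be removed from Proposition~\ref{prop:symm}. For the symmetric group on $\Sigma_n$ and $w=e_0\otimes\cdots\otimes e_n$, the $(\Omega,G)$-rank of $Sw$ is the Waring rank of the monomial $x_0\cdots x_n$, which is $2^n$ \cite{RS11}. We do not know whether such a factor is needed in Theorem~\ref{thm:main}, where the tensor is invariant from the start. On the simplex this is a quantitative form of Comon's problem, for which we refer to \cite{Lo26}.
\demo\end{remark}

\section{Applications to nonnegative tensors}\label{sec:nn}

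In this section all local spaces are $\C^d$. In Section~\ref{ssec:supp} we describe the supports that are possible in the presence of foldings. In Section~\ref{ssec:circle} we determine the cost of translational invariance up to a constant.

\subsection{Supports}\label{ssec:supp}

\begin{proposition}\label{prop:supp}
A set $X\subseteq\{1,\ldots,d\}^{[n]}$ is the support of a tensor with a nonnegative \ogd{} if and only if $x\circ\ph\in X$ for all $x\in X$ and all local maps $\ph$.
\end{proposition}
\begin{proof}
Necessity is shown as in Theorem~\ref{thm:main}~(iii): if the term with index $\alpha$ is positive at $x$, the term with index $\alpha\circ\ph$ is positive at $x\circ\ph$. For sufficiency write $e_x=e_{x(0)}\otimes\cdots\otimes e_{x(n)}$, and decompose $w=\sum_{x\in X}e_x$ as in \eqref{eq:const}. Define local vectors by \eqref{eq:local} with trivial signs. They are nonnegative and satisfy (b), and \eqref{eq:sum} holds with all $c_F(\ph)=1$. Its right hand side is then $\kappa\sum_{\ph}\sum_{x\in X}e_{x\circ\ph}$, which has support $X$.
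\end{proof}

\subsection{The cost of translational invariance}\label{ssec:circle}

The action in Proposition~\ref{prop:bip} is not free for $m\geq3$. We now show that the factor $|G|$ has the right order for a free action as well, once positivity is required.

\begin{theorem}\label{thm:circle}
For every $n\geq3$ there is a nonzero, nonnegative and $C_n$-invariant tensor $M$ on the circle $\Theta_n$ with
$$\nnrk_{(\Theta_n,C_n)}(M)\geq\frac n{10}\cdot\nnrk_{\Theta_n}(M).$$
The same inequality holds for the separable ranks of $\sigma_M$.
\end{theorem}

The tensor is a parity check. Its non-invariant decomposition is a product of shifted trellises, as in the theory of tail-biting codes \cite{KV03}. For the lower bound we cut and reassemble closed walks, a device familiar from local certification \cite{GS16}, and combine this with a count of walks by repeated bisection.

\begin{proof}
Choose $\delta>0$ so small that
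\begin{equation}\label{eq:delta}
(2+n^3\delta)^{n-1}\leq(1-2n\delta)\,2^n,
\end{equation}
and then an integer $p\geq n^3\delta^{-5}$. Let $H=(\Z_p)^n$, $q=|H|=p^n$ and $r=p^{n-1}$, so that $r^n=q^{n-1}$. We take the local spaces $\C^H$ and the tensor
$$M=\sum_{\substack{x_0,\ldots,x_{n-1}\in H\\x_0+\cdots+x_{n-1}=0}}e_{x_0}\otimes\cdots\otimes e_{x_{n-1}}.$$

\emph{Step 1: The non-invariant rank.} For $i\in\Z_n$ let $H_i\subseteq H$ be the subgroup on which the $i$-th coordinate vanishes. The homomorphism $(z_i)_i\mapsto(z_{i+1}-z_i)_i$ from $\prod_iH_i$ to the group of tuples with sum zero is injective, because $\bigcap_iH_i=0$. Both groups have $r^n$ elements, so
$$M=\sum_{z\in\prod_iH_i}e_{z_1-z_0}\otimes e_{z_2-z_1}\otimes\cdots\otimes e_{z_0-z_{n-1}}.$$
Hence $\nnrk_{\Theta_n}(M)\leq r$.

\emph{Step 2: A random walk.} Consider a nonnegative invariant decomposition
$$M=\sum_{z\in\I^{\Z_n}}u_{z_0,z_1}\otimes u_{z_1,z_2}\otimes\cdots\otimes u_{z_{n-1},z_0}$$
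with $|\I|=D$. We must show $D\geq nr/10$, and may assume $D\leq nr$. We call the elements of $\I$ \emph{states}, and call $(a,b)$ an \emph{arc} if $u_{a,b}$ occurs in a nonzero term. The nonzero terms then correspond to the closed walks of length $n$ along arcs.

The support of a nonzero term is a product set consisting of tuples with sum zero, so it is a single point. Thus for each arc $u_{a,b}=A_{a,b}\,e_{f(a,b)}$, with $A_{a,b}>0$ and a \emph{label} $f(a,b)\in H$. The labels along \emph{every} closed walk of length $n$ sum to zero.

Let $Z$ be the random closed walk of length $n$ with $\PP(Z=z)=r^{-n}\prod_iA_{z_i,z_{i+1}}$. Its sequence of labels is uniformly distributed on the $r^n$ tuples with sum zero. This has two consequences:
\begin{itemize}
\item[(A)] $\PP(Z=z)\leq r^{-n}$ for all $z$.
\item[(B)] For $0<\ell<n$, the label sum over $\ell$ fixed consecutive steps is uniformly distributed on $H$.
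\end{itemize}
For a nonempty set $P\subseteq\Z_n$, the \emph{gaps} of $P$ are the maximal runs of consecutive positions outside $P$. By the product form of the distribution we also have:
\begin{itemize}
\item[(C)] Given the restriction $Z_P$, the states in different gaps are independent.
\end{itemize}
For $i\notin P$ define the set of likely states, a function of $Z_P$, by
$$B_i=\{a\in\I\mid\PP(Z_i=a\mid Z_P)\geq\delta/D\}.$$
Clearly $\PP(Z_i\notin B_i)\leq\delta$.

\emph{Step 3: Triple intersections are small.} We claim that for $i,j,k$ in three different gaps of $P$,
\begin{equation}\label{eq:triple}
\PP\big(|B_i\cap B_j\cap B_k|\geq\delta D\big)\leq\frac D{\delta^4q}.
\end{equation}
Assume that $i,j,k$ are in this cyclic order, and let $\ell$ be the number of steps from $i$ to $j$. Say that a state $a$ has the \emph{loop value} $h$ if some closed walk of length $n$ has $z_i=z_j=a$, and label sum $h$ from $i$ to $j$. A state has at most one loop value, since the $\ell$ steps of one such walk can be combined with the other $n-\ell$ steps of another. Call $h$ \emph{popular} if it is the loop value of at least $\delta D$ states. There are at most $1/\delta$ popular values.

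Fix a value of $Z_P$, and let $T=B_i\cap B_j\cap B_k$. We show that any two states $a,c\in T$ have the same loop value. By (C) there are closed walks of length $n$ with $(z_i,z_j,z_k)=(a,a,c)$ and with $(z_i,z_j,z_k)=(c,c,c)$. Removing the steps from $i$ to $j$ from the first leaves a closed walk $Q$ of length $n-\ell$ that passes through $c$. Inserting the steps from $i$ to $j$ of the second walk into $Q$, at the state $c$, gives a closed walk of length $n$ again. Here we use that the arcs do not depend on the position. So the loop values of $a$ and $c$ both equal minus the label sum of $Q$.

If $|T|\geq\delta D$, this common loop value is popular. Moreover, by (C), the event $Z_i=Z_j\in T$ then has conditional probability at least $|T|(\delta/D)^2\geq\delta^3/D$. On this event the label sum from $i$ to $j$ is popular, which by (B) happens with probability at most $1/(\delta q)$. Hence $\PP(|T|\geq\delta D)\cdot\delta^3/D\leq1/(\delta q)$, which is \eqref{eq:triple}.

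\emph{Step 4: Counting by bisection.} Let $2^J\leq n<2^{J+1}$. Start with $P_0=\{0\}$, and obtain $P_{t+1}$ from $P_t$ by adding a middle position of every gap. For $t\leq J$, consecutive elements of $P_t$ are $\lfloor n/2^t\rfloor$ or $\lceil n/2^t\rceil$ steps apart. So the number of positions added in round $t$ is $s_t=2^t$ for $t<J$, and $s_J=n-2^J$, and we have $P_{J+1}=\Z_n$. If $s_J=0$ we omit the last round.

Call a closed walk \emph{good} if in every round $t$, with the sets $B_i$ formed for $P=P_t$, the following holds: $z_i\in B_i$ for all new positions $i$, and any three of these sets have fewer than $\delta D$ common elements. By \eqref{eq:triple} and $D/q\leq n/p$, the walk $Z$ fails to be good with probability at most
$$n\delta+\frac{n^4}{\delta^4p}\leq2n\delta.$$
By (A), there are at least $(1-2n\delta)r^n$ good walks.

On the other hand, fix the states of a good walk on $P_t$. A state lying in $u$ of the sets $B_i$ lies in $\binom u3\geq u-2$ triple intersections. Summing over the new positions thus gives $\sum_i|B_i|\leq(2+n^3\delta)D$. By the inequality of arithmetic and geometric means, there are at most $\big((2+n^3\delta)D/s_t\big)^{s_t}$ choices for the new states. There are $D$ choices for $z_0$, and $\sum_ts_t=n-1$. Therefore
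\begin{equation}\label{eq:count}
(1-2n\delta)\,r^n\leq\frac{D^n(2+n^3\delta)^{n-1}}{\prod_ts_t^{s_t}}.
\end{equation}
Put $N=2^J$. From $\sum_{t<J}t2^t=(J-2)N+2$ we get $\prod_{t<J}s_t^{s_t}\geq(N/4)^N$. The five numbers $N/4,N/4,N/4,N/4,s_J$ have mean $n/5$, so convexity of $x\log x$ gives $(N/4)^Ns_J^{s_J}\geq(n/5)^n$, where $0^0=1$. Together with \eqref{eq:delta} and \eqref{eq:count} this yields $r^n\leq(10D/n)^n$, as required.
\end{proof}

\begin{remark}
The $W$ state on $n$ sites cannot be used for Theorem~\ref{thm:circle}. For large $n$, choose a prime $b$ with $\sqrt n<b<4\sqrt n$ that does not divide $n$, and $a\equiv n\bmod b$ with $b<a<2b$. The equation $n=ja+kb$ has exactly one solution in nonnegative integers, and it has $j=1$. Glue two directed cycles of lengths $a$ and $b$ at one state. Put the vector $e_1$ on one arc of the first cycle, and $e_0$ on all other arcs. The result is a nonnegative invariant decomposition of $W$ with fewer than $12\sqrt n$ states. Compare the bound $\lfloor n/2\rfloor+1$ in \cite{KSB}.
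\demo\end{remark}

\section{Conclusions and Outlook}\label{sec:outlook}

The existence problem for invariant decompositions is governed by the local maps of $\Omega$. The bijective ones determine which tensors have an \ogd{} or an invariant purification (Theorems~\ref{thm:main} and \ref{thm:puri}). The others are the only obstruction to retaining positivity (Theorems~\ref{thm:main} and \ref{thm:sep}). Multiplying the weights by $n+1$ removes both obstructions, and no smaller factor does so for all actions.

The quantitative picture is less complete. For fold-free actions our rank bound is optimal in general up to the factor ${\rm e}$ (Proposition~\ref{prop:bip}), and on the circle it is optimal up to the factor $10$ for the nonnegative and the separable rank (Theorem~\ref{thm:circle}). The exact constants are not known to us. More importantly, the proof of Theorem~\ref{thm:circle} relies on the absence of cancellation, and it remains open whether the unconstrained rank on the circle can also grow by a factor linear in $n$.

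In the presence of foldings we have described the supports of the tensors with a nonnegative decomposition (Proposition~\ref{prop:supp}), but not the tensors themselves. An efficient criterion should not be expected. For a single edge with the action of $C_2$ they are the completely positive matrices, and recognising these is NP-hard \cite{DG14}. It would be interesting to know for which actions the tensors with a nonnegative decomposition are at least dense among the nonnegative $\Gh$-invariant ones.

\end{document}
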